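\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ls}{\lesssim}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}
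\begin{center}
{\Large\bf Global solvability and scattering for small solutions\\[0.5ex]
of the Isobe--Kakinuma model for water waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Isobe--Kakinuma model is a variational approximation of the water wave equations.
Nemoto and Iguchi proved that its initial value problem is solvable locally in time.
We show that in two or more horizontal dimensions the solution exists for all time,
stays bounded in the Sobolev space of the initial data, and approaches a solution of the linearized equations,
provided that the data and the bottom topography are small, smooth, and localized.
The result holds for every rank $N\geq1$ and every choice of the exponents in the model.
In two horizontal dimensions, localization of the data is used only through one angular derivative
and a condition at low frequencies.
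We also show that the resulting dispersive estimate fails without the angular derivative,
and that it fails over some large bottoms.
\end{abstract}

\section{Introduction}
The subject of this paper is the existence for all time of solutions to the Isobe--Kakinuma model.
The model describes gravity waves on a layer of water $\{-1+b(x)<z<\eta(x,t)\}$, where $x\in\mathbf R^n$.
The case $n=2$ is that of a three-dimensional fluid.
We have chosen units in which the mean depth and the gravitational constant equal $1$,
and we write $H=1+\eta-b$ for the depth.
M. Isobe \cite{Is} and T. Kakinuma \cite{Ka} restricted the variational principle of J. C. Luke \cite{Lu}
to velocity potentials with finitely many vertical profiles.
As in R. Nemoto and T. Iguchi \cite{NI}, we take potentials $\sum_{i=0}^N(z+1-b)^{p_i}\phi_i(x,t)$
with integers $0=p_0<p_1<\cdots<p_N$.
Put $\bp=(\phi_0,\ldots,\phi_N)^{\rm T}$, $\bp'=(\phi_1,\ldots,\phi_N)^{\rm T}$, and
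\[
\bl=(H^{p_0},\ldots,H^{p_N})^{\rm T},\qquad w=\sum_jp_jH^{p_j-1}\phi_j,\qquad
\bu=\sum_jH^{p_j}\nabla\phi_j-w\nabla b.
\]
The model is
\begin{equation}\label{IK}
\begin{cases}
H^{p_i}\p_t\eta=\sum_{j=0}^NL_{ij}\phi_j\qquad(i=0,\ldots,N),\\[0.5ex]
\bl\cdot\p_t\bp+\eta+\frac12(|\bu|^2+w^2)=0,
\end{cases}
\end{equation}
where, with the convention $0/0=0$,
\begin{align*}
L_{ij}\varphi={}&-\nabla\cdot\Bigl(\frac{H^{p_i+p_j+1}}{p_i+p_j+1}\nabla\varphi
-\frac{p_jH^{p_i+p_j}}{p_i+p_j}\varphi\nabla b\Bigr)\\
&-\frac{p_iH^{p_i+p_j}}{p_i+p_j}\nabla b\cdot\nabla\varphi
+\frac{p_ip_jH^{p_i+p_j-1}}{p_i+p_j-1}(1+|\nabla b|^2)\varphi.
\end{align*}
We prescribe
\begin{equation}\label{IC}
(\eta,\bp)=(\eta_{(0)},\bp_{(0)})\quad\text{at}\quad t=0.
\end{equation}
The data are not free.
Define $\mathscr L=(\mathscr L_0,\ldots,\mathscr L_N)^{\rm T}$ by $\mathscr L_0\bp=\bl\cdot\bp$ and
$\mathscr L_i\bp=\sum_j(L_{ij}-H^{p_i}L_{0j})\phi_j$ for $i\geq1$,
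and let $\phi=\bl\cdot\bp$ be the potential on the surface.
Then every solution satisfies
\begin{equation}\label{comp}
\mathscr L\bp=(\phi,0,\ldots,0)^{\rm T}.
\end{equation}
We write
\[
U=(\eta,\nabla\bp,\bp'),\qquad
a=1+\frac{\p}{\p H}\Bigl\{\bl\cdot\p_t\bp+\frac12(|\bu|^2+w^2)\Bigr\}.
\]
The function $a$ is the Rayleigh--Taylor coefficient of the model.

The main theorem of \cite{NI}, which extends Y. Murakami and T. Iguchi \cite{MI}, reads as follows.
Let $m>n/2+1$ be an integer.
If the data satisfy \eqref{comp}, $\|U_{(0)}\|_m+\|b\|_{W^{m+2,\infty}}\leq M_0$, and $H,a\geq c_0>0$ at $t=0$,
then \eqref{IK}--\eqref{IC} has a unique solution with $U\in C([0,T];H^m)$, where $T=T(M_0,c_0)>0$.
T. Iguchi \cite{Ig} made this result uniform in the shallowness parameter and justified the model
as an approximation of water waves.
V. Duch\^ene and T. Iguchi showed that $(\eta,\phi)$ are canonical variables \cite{DI1}
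and extended the local theory to interfacial waves \cite{DI2}.
These existence theorems are all local in time, and we know of no global one for this initial value problem.

Over a flat bottom, the linearization of \eqref{IK} at the rest state is
\begin{equation}\label{lin}
\p_t\eta=\om(D)^2\phi,\qquad\p_t\phi=-\eta,
\end{equation}
with $\om$ given by \eqref{omega} below.
We put $\Om=x_1\p_2-x_2\p_1$ if $n=2$, acting componentwise on vectors, and $\Om=0$ if $n\geq3$.
Our main result is the following.

\begin{theorem}\label{main}
Let $n\geq2$, $N\geq1$, and $1/2<\sigma<1$.
There is an integer $m_0=m_0(n)$ such that for each integer $m\geq m_0$ there are constants $\ep_*,C>0$
with the following property.
Suppose that the initial data satisfy \eqref{comp} and that, with $\Xi=(\eta_{(0)},\nabla\phi_{(0)})$,
\begin{equation}\label{data}
\ep_0:=\|U_{(0)}\|_m+\|\Om\Xi\|_{\lfloor m/2\rfloor+2}+\||D|^{-\sigma}(\Xi,\Om\Xi)\|
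+\|\jb x^{n+3}b\|_{W^{m+4,\infty}}\leq\ep_*.
\end{equation}
Then \eqref{IK}--\eqref{IC} has a unique solution with $U\in C([0,\infty);H^m)$.
It satisfies $H\geq1/2$, $a\geq1/2$, and
\begin{equation}\label{est}
\sup_{t\geq0}\|U(t)\|_m^2+\int_0^\infty\bigl(\|U(t)\|_{W^{\lfloor m/2\rfloor,\infty}}^2
+\|\jb x^{-1}U(t)\|_m^2\bigr)dt\leq C\ep_0^2.
\end{equation}
Moreover, there is a solution $(\eta_\infty,\phi_\infty)$ of \eqref{lin} such that
\[
\|(\eta-\eta_\infty,\nabla\phi-\nabla\phi_\infty)(t)\|_{m-2}\to0\quad\text{as}\quad t\to\infty.
\]
\end{theorem}

\begin{remark}
(1) By \cite[Proposition 1.3]{NI}, the pair $(\eta_{(0)},\phi_{(0)})$ can be prescribed freely.
Then \eqref{comp} determines $\bp_{(0)}$, and $\|U_{(0)}\|_m\leq C\|\Xi\|_{m+1}$ when the right-hand side is small.
By Hardy's inequality, $\||D|^{-\sigma}f\|\leq C\||x|^\sigma f\|$.
Thus the theorem covers all $(\eta_{(0)},\phi_{(0)},b)$ that are small in the Schwartz class.
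No condition on $\int\eta_{(0)}dx$ is needed.

(2) Let $n=2$, $b=0$, and $(\eta_{(0)},\phi_{(0)})=\alpha(\eta_*(\delta x),\delta^{-1}\phi_*(\delta x))$
with Schwartz functions $\eta_*,\phi_*$ and $\delta\leq1$.
Then $\ep_0\leq C\alpha\delta^{-1-\sigma}$.
In the long wave regime $\alpha=O(\delta^2)$, profiles of any size therefore give global solutions once $\delta$ is small.

(3) For $N=0$, \eqref{IK} is the shallow water system, in which small localized data can produce singularities;
see M. A. Rammaha \cite{Ra}.
For $n=1$, M. Colin and T. Iguchi \cite{CI} constructed small solitary waves, which do not disperse.
\end{remark}

One may ask whether the theorem holds with neither angular regularity nor a restriction on the size of $b$,
as the local theorem does. The answer is negative.

\begin{proposition}\label{sharp}
Let $n=2$.
\begin{enumerate}
\item Even for $b=0$, the estimate \eqref{est} is false if the terms containing $\Om$ are deleted from $\ep_0$.
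\item There is a nonpositive $b\in C_0^\infty$ for which \eqref{est} is false if the term containing $b$
is deleted from $\ep_0$, even if $\ep_*$ and $C$ may depend on $b$.
\end{enumerate}
\end{proposition}

This proposition concerns the estimate, and we do not decide whether global existence itself fails in these cases.
We do not treat large bottoms that trap no waves, and we have not optimized $m_0$ or $\sigma$.

At high frequencies the model behaves like a quasilinear wave equation whose principal part contains $b$.
The nonlinearity is quadratic, long waves are nearly resonant, and $\om$ has an inflection point,
so that for $n=2$ linear waves decay more slowly than $t^{-1}$.
We therefore control $L^2$ norms in time and do not use decay rates.
The quadratic terms are removed by using the absence of three-wave resonances,
and the terms containing $b$ are handled by a local energy estimate.

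The closest global results that we know concern other equations.
Y. Guo and B. Pausader \cite{GP} treated the three-dimensional Euler--Poisson system for ions,
whose dispersion relation has the same form as ours with $N=1$.
A. D. Ionescu and B. Pausader \cite{IP} treated the two-dimensional system for electrons,
and X. Wang \cite{Wa} treated three-dimensional water waves over a flat bottom.
We borrow several ideas.
Normal forms and modified energies go back to J. Shatah \cite{Sh} and to \cite{HITW}.
For deep water waves without spatial weights, where such energies are combined with space-time estimates,
see F. Zheng \cite{Zh} and M. Ifrim, B. Pineau, and D. Tataru \cite{IPT}.
Spherically averaged Strichartz estimates and their use with one angular derivative come from
T. Tao \cite{Ta} and \cite{GLNW}.
Our decomposition by modulation follows \cite{HHK,Sc},
and Morawetz multipliers were applied to quasilinear wave equations in \cite{MS}.

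The paper is organized as follows.
Section \ref{sec:disp} collects the properties of $\om$.
Section \ref{sec:lin} contains linear and bilinear estimates for \eqref{lin}.
In Section \ref{sec:red} we derive from \eqref{IK} a scalar dispersive equation and a wave equation.
Section \ref{sec:apr} contains the a priori estimates,
and Section \ref{sec:pf} the proofs of Theorem \ref{main} and Proposition \ref{sharp}.

\medskip\noindent{\bf Notation}.
The norms of $L^2$, $H^k$, $L^\infty$ are $\|\cdot\|$, $\|\cdot\|_k$, $|\cdot|_\infty$,
and $(\cdot,\cdot)$ is the inner product of $L^2$.
In $L^pL^q$ the first exponent refers to time.
We write $\jb x=(1+|x|^2)^{1/2}$, $v^+=v$, $v^-=\bar v$, and $\p=(\p_t,\nabla)$, whereas $\p^\alpha$ with a multi-index $\alpha$
is a spatial derivative.
Constants implicit in $\ls$ may depend on $n,m,\sigma$, and the $p_i$, but not on time.
For a norm $\|\cdot\|_{\mathcal X}$ we put
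\[
\|v\|_{\mathcal X,\Om}=\|v\|_{\mathcal X}^{1/2}(\|v\|_{\mathcal X}+\|\Om v\|_{\mathcal X})^{1/2}.
\]
The numbers $\mu,\lambda,\ell,R$ are dyadic, and $\mu_*=\min\{\mu,1\}$.
A function has frequency $\mu$ if its spectrum lies in $\mu/2\leq|\xi|\leq2\mu$,
and $P_\mu$ are the corresponding radial Littlewood--Paley operators.
We fix a smooth real radial function $\chi_0$ equal to $0$ for $|\xi|\leq1$ and to $1$ for $|\xi|\geq2$,
and put $\Pi=\chi_0(D)$, $\Pi'=\chi_0(2D)$. Thus $\Pi'\Pi=\Pi$.
We also fix $\nu=\frac14\min\{\sigma-\frac12,1-\sigma\}$.

The classes $\Sigma^k$ and $\dot\Sigma^k$ consist of the multipliers $q(D)$ with
$|\p^\alpha q|\ls\jb\xi^{k-|\alpha|}$ and with $|\p^\alpha q|\ls|\xi|^{-|\alpha|}\jb\xi^k$, respectively.
Commutation with $\Om$ preserves these classes.
We use the standard calculus of symbols with
$|\p_x^\alpha\p_\xi^\beta p|\ls\jb x^{-j}\jb\xi^{k-|\beta|}$ \cite[Chapter 18]{Ho}.
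Namely, $\|\jb x^{i+j}p(x,D)v\|_l\ls\|\jb x^iv\|_{l+k}$,
and products and adjoints have the usual expansions,
with remainders estimated through the derivatives that occur in the first omitted terms.
Each such estimate involves only finitely many derivatives of the symbols.

\section{Linear dispersion relation}\label{sec:disp}
The matrices
\[
A_0=\Bigl(\frac1{p_i+p_j+1}\Bigr)_{0\leq i,j\leq N},\qquad
A_1=\Bigl(\frac{p_ip_j}{p_i+p_j-1}\Bigr)_{0\leq i,j\leq N}
\]
are the Gram matrices in $L^2(0,1)$ of the functions $z^{p_i}$ and of their derivatives.
Hence $A_0>0$, $A_1\geq0$, and the kernel of $A_1$ is spanned by $\bs e_0=(1,0,\ldots,0)^{\rm T}$.
Let $\one=(1,\ldots,1)^{\rm T}$.
Choose a basis $\bs f_1,\ldots,\bs f_N$ of $\one^\perp$ such that
$A_0\bs f_j\cdot\bs f_k=\delta_{jk}$ and $A_1\bs f_j\cdot\bs f_k=\alpha_j\delta_{jk}$.
Then $\alpha_j>0$.
The numbers $\beta_j=A_0\bs e_0\cdot\bs f_j$ do not all vanish,
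because $A_0\bs e_0$ is not parallel to $\one$ when $N\geq1$.
With $\rho=|\xi|$, put
\[
\bs e(\xi)=\bs e_0-\sum_j\frac{\beta_j\rho^2}{\rho^2+\alpha_j}\bs f_j,\quad
E(\xi)=\sum_j\frac{\bs f_j\bs f_j^{\rm T}}{\rho^2+\alpha_j},\quad
\bs r=\bs e_0-\sum_j\beta_j\bs f_j,\quad\kappa=1-\sum_j\beta_j^2,
\]
and
\begin{equation}\label{omega}
\om=\rho c(\rho),\qquad c(\rho)^2=A_0\bs e_0\cdot\bs e=\kappa+\sum_j\frac{\alpha_j\beta_j^2}{\rho^2+\alpha_j}.
\end{equation}
Expanding $\bs x$ in the basis $\bs e_0,\bs f_1,\ldots,\bs f_N$ and taking inner products with $\bs f_j$, we find
\begin{equation}\label{solve}
(\rho^2A_0+A_1)\bs x=y\one+\bs g\quad\Longrightarrow\quad\bs x=(\one\cdot\bs x)\bs e+E\bs g.
\end{equation}
The vectors $A_0\bs r$ and $(\rho^2A_0+A_1)\bs e$ are orthogonal to all $\bs f_j$, and $\one\cdot\bs r=\one\cdot\bs e=1$.
Therefore
\begin{equation}\label{alg}
A_0\bs r=\kappa\one,\qquad(\rho^2A_0+A_1)\bs e=\om^2\one,\qquad\bs r\cdot A_1\bs e=\om^2-\kappa\rho^2.
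\end{equation}
In particular $\kappa=A_0\bs r\cdot\bs r>0$.
We define $\varrho(\xi)>0$ by
\[
\varrho^2=\frac{d(\om^2)}{d(\rho^2)}=\kappa+\sum_j\frac{\alpha_j^2\beta_j^2}{(\rho^2+\alpha_j)^2},
\qquad\text{so that}\quad\kappa\leq\varrho^2\leq c^2\leq1.
\]

\begin{lemma}\label{disp}
\begin{enumerate}
\item We have $\kappa\leq\om'\leq1$ and $|\om^{(j)}(\rho)|\ls\rho^{1-j}$.
\item If $0<\rho_1\leq\rho_2\leq\rho_3\leq\rho_1+\rho_2$, then for all signs
\[
|\om(\rho_1)\pm\om(\rho_2)\pm\om(\rho_3)|\gtrsim\frac{\rho_1}{\jb{\rho_1}^2}\frac{\rho_3^2}{\jb{\rho_3}^2}.
\]
\item There is an integer $J\geq1$ such that, for $\Theta\geq\max\{\mu,1/\mu\}$ and $0<\delta<1$, the set
$\{\mu/4\leq\rho\leq4\mu:|\om''(\rho)|\leq\delta\}$ consists of a bounded number of intervals
of total length $\ls\Theta^4\delta^{1/J}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from $\om'=\varrho^2/c$.
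Since $\om$ increases and $c$ decreases, the left-hand side in the second is at least
\[
\om(\rho_1)+\om(\rho_2)-\om(\rho_1+\rho_2)\geq\rho_1\bigl(c(\rho_1)-c(\rho_1+\rho_2)\bigr)
\gtrsim\frac{\rho_1\rho_2^2}{\jb{\rho_1}^2\jb{\rho_2}^2},
\]
and $\rho_2\simeq\rho_3$.
By \eqref{omega} there are $c_1,c_2>0$ and convergent expansions $\om=\rho-c_1\rho^3+\cdots$ at $0$ and
$\om=\sqrt\kappa\rho+c_2\rho^{-1}+\cdots$ at infinity.
So the analytic functions $\om''$ and $\om'''$ have finitely many positive zeros, and $\om''$ changes sign.
If $\mathcal O$ is the set of positive zeros of $\om''$ and $J$ is their largest order, then
$|\om''|\gtrsim\min\{\rho,\rho^{-3}\}\min\{1,{\rm dist}(\rho,\mathcal O)\}^J$.
This gives the third assertion.
\end{proof}

\section{Analysis of the linearized equation}\label{sec:lin}
With $\psi=\eta+i\om(D)\phi$ and $\cD=\p_t+i\om(D)$, the system \eqref{lin} reads $\cD\psi=0$.
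For $\ell\geq1$ we define
\[
\|v\|_{Y_\ell}=
\begin{cases}
\displaystyle\sup_{j\geq1}(j\ell)^{-1/2}\|v\|_{L^2((j-1)\ell\leq|x|<j\ell)}&(n=2),\\[1ex]
\displaystyle\ell^{-(n-1)/2}\sup_y\|v\|_{L^2(B(y,\ell))}+\ell^{-1/2}\|\jb{x/\ell}^{-1}v\|&(n\geq3).
\end{cases}
\]
These norms satisfy
\begin{gather}
\ell^{-1/2}\|v\|_{L^2(B(0,\ell))}\ls\|v\|_{Y_\ell}\ls\|v\|,\qquad
\|v(\cdot-y)\|_{Y_\ell}\ls\jb{y/\ell}\|v\|_{Y_\ell},\label{Y1}\\
\sup_y\|v\|_{L^2(B(y,\ell))}\ls\ell^{(n-1)/2}\|v\|_{Y_\ell,\Om}.\label{Y2}
\end{gather}
This is clear for $n\geq3$.
For $n=2$, the translate of the $j$th annulus is covered by $O(\jb{y/\ell})$ annuli with indices $\ls j\jb{y/\ell}$.
For \eqref{Y2}, note that a circle of radius $r$ in the $j$th annulus meets the ball in an arc of length $\ls r/j$,
and use
\begin{equation}\label{agmon}
\|v\|_{L^\infty(\mathbf S^1)}\ls\|v\|_{L^2(\mathbf S^1),\Om}.
\end{equation}

We record two consequences of Lemma \ref{disp} (1).
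In a sector where $|\xi_j|\gtrsim|\xi|$ we can use $\om$ as a variable in place of $\xi_j$.
Plancherel's theorem then gives the local smoothing estimate of \cite{KPV},
\begin{equation}\label{LE}
\|e^{-it\om}f\|_{L^2L^2(B(0,R))}\ls R^{1/2}\|f\|.
\end{equation}
Next, let $K(t,x)$ be the kernel of $e^{-it\om}\chi(|D|/\mu)$ with $\chi\in C_0^\infty(0,\infty)$.
Integration by parts gives
\begin{equation}\label{off}
|K(t,x)|\ls\mu^n(1+\mu|t|+\mu|x|)^{-10n}\quad
\text{unless}\quad\tfrac\kappa2|t|\leq|x|\leq2|t|\ \text{ and }\ \mu|x|\geq1.
\end{equation}

\begin{lemma}\label{str}
If $f$ has frequency $\mu$ and $\ell\geq1/\mu_*$, then
$\|e^{-it\om}f\|_{L^2Y_\ell}\ls\jb\mu\ell^\nu\|f\|$.
\end{lemma}

\begin{proof}
Put $v=e^{-it\om}f$ and $\Theta=2\ell\jb\mu$.

{\it The case $n=2$.}
Angular harmonics are orthogonal on every annulus, so we may assume that
\[
v=e^{\pm ik\theta}\int_0^\infty e^{-it\om(\rho)}J_k(r\rho)g(\rho)\rho\,d\rho,\qquad
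k\geq0,\quad\|f\|^2\simeq\int|g|^2\rho\,d\rho=1.
\]
For $R\geq\ell$ let $N_R(v)=R^{-1}\int\sup_A\|v(t)\|_{L^2(A)}^2dt$,
where $A$ runs over those annuli in the definition of $Y_\ell$ that lie in $R\leq|x|<2R$.
We claim that, with $\vartheta=\jb k/R$,
\begin{equation}\label{NR}
N_R(v)\ls\min\{1,\ \Theta/\vartheta,\ \Theta^C\vartheta^{1/(8J)}\}.
\end{equation}
Summing over $R$ and using \eqref{LE} on $B(0,\ell)$ then gives $\|v\|_{L^2Y_\ell}^2\ls\log\Theta$, which suffices.

The bound by $1$ is \eqref{LE}.
It remains to consider $\vartheta\gg\Theta$ and $\vartheta\ll\Theta^{-3}$.
By Plancherel's theorem in $t$ we have $N_R(v)\ls R\mu\sup|J_k(r\rho)|^2$,
and the same holds with any other function in place of $J_k$.
If $\vartheta\gg\Theta$, then $|J_k(r\rho)|\leq(r\rho/2)^k/k!\leq2^{-k}$,
and so $N_R(v)\ls R\mu4^{-k}\ls\Theta/\vartheta$.

Let $\vartheta\ll\Theta^{-3}$.
Then $z=r\rho\geq2\jb k$ for $r\geq R$ and $\rho\geq\mu/4$.
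In this range the critical points in $J_k(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iz(\sin\theta-k\theta/z)}d\theta$
are uniformly nondegenerate. The method of stationary phase gives, uniformly in $k$,
\[
J_k(z)=\sqrt{2/\pi}\,(z^2-k^2)^{-1/4}\cos\theta_k(z)+O(z^{-3/2}),\qquad\theta_k'(z)=(1-k^2/z^2)^{1/2}.
\]
The error contributes $O((R\mu)^{-2})=O(\Theta^2\vartheta^2)$ to $N_R(v)$.
For the main term we use $N_R(v)\ls\ell\int\sup_{R\leq r\leq2R}|v|^2dt$,
replace the supremum by evaluation at a measurable $r(t)$, and split the cosine into two exponentials.
By the $TT^*$ argument it is enough to bound on $L^2(\mathbf R)$ the operators with kernels
\[
\mathcal K(t,t')=\int_{\mu/4}^{4\mu}e^{-i(t-t')\om(\rho)\pm i\{\theta_k(r(t)\rho)-\theta_k(r(t')\rho)\}}
\mathfrak a(\rho;t,t')\,d\rho.
\]
Here $\mathfrak a$ has compact support in $\rho$, and it is $O(\Theta^C/R)$ together with its first two $\rho$-derivatives.
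Let $\tau=|t-t'|$.

For $\tau\leq\vartheta^{1/2}R$ we use $|\mathcal K|\ls\Theta^C/R$.
For $\tau\geq8R/\kappa$ the derivative of the phase is at least $\kappa\tau/2$ in modulus,
and two integrations by parts give $|\mathcal K|\ls\Theta^CR^{-1}\tau^{-2}$.
In the remaining range we discard the set where $|\om''|\leq\vartheta^{1/4}$, using Lemma \ref{disp} (3).
We have $|\p_\rho^2\theta_k(r\rho)|\ls k^2R^{-1}\mu^{-3}\ll\vartheta R$.
So outside this set the second derivative of the phase has modulus $\gtrsim\vartheta^{3/4}R\geq\vartheta^{-1/4}$.
Van der Corput's lemma yields $|\mathcal K|\ls\Theta^CR^{-1}(\vartheta^{1/(4J)}+\vartheta^{1/8})$.
Schur's test now proves \eqref{NR}.

{\it The case $n\geq3$.}
The second term of the norm is bounded by \eqref{LE}.
For the first, decompose $f=\sum f_Q$ smoothly over frequency cubes whose side is a small multiple of $1/\ell$.
Majorizing the characteristic function of $B(y,\ell)$ by a function with spectrum in $|\xi|\ls1/\ell$, we get
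\[
\|v\|_{L^2(B(y,\ell))}^2\ls\ell^n\sum_Q|e^{-it\om}f_Q|_\infty^2.
\]
By the $TT^*$ argument, $\|e^{-it\om}f_Q\|_{L^2L^\infty}^2\ls\|K_Q\|_{L^1L^\infty}\|f_Q\|^2$,
where $K_Q$ is the kernel of $e^{-it\om}$ cut off smoothly to a neighborhood of $Q$.
In the $n-1$ directions orthogonal to the center of $Q$, the Hessian of $\om$ is comparable to $\mu^{-1}I$.
Stationary phase in these variables gives $|K_Q|\ls\ell^{-n}(1+|t|/(\mu\ell^2))^{-1}$.

Also $|K_Q(t)|_\infty\ls|K(t)|_\infty$ for a radial kernel $K$ as in \eqref{off}.
For $|x|\simeq|t|\geq\Theta$, the kernel $K$ is a sum of two integrals in $\rho$ with phases $-t\om\pm|x|\rho$
and amplitudes $O(\Theta^C|t|^{-(n-1)/2})$ in $C^1$.
Lemma \ref{disp} (3) with $\delta=|t|^{-1/2}$, van der Corput's lemma, and \eqref{off} give
$|K(t)|_\infty\ls\Theta^C|t|^{-1-1/(4J)}$.
The two bounds imply $\|K_Q\|_{L^1L^\infty}\ls\mu\ell^{2-n}\log\Theta$.
So the square of the first term of the norm has integral $\ls\mu\ell^{3-n}\log\Theta\,\|f\|^2$.
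\end{proof}

For a function $v(t)$, $t\in\mathbf R$, of frequency $\mu$ we put
\[
\|v\|_{S_\mu}=\|v\|_{L^\infty L^2}+\sup_{\tau\neq0}|\tau|^{-1/2}\|e^{i\tau\om}v(\cdot+\tau)-v\|_{L^2L^2}
+\sup_{\ell\geq1/\mu_*}\jb\mu^{-1}\ell^{-\nu}\|v\|_{L^2Y_\ell}.
\]
For $M>0$ and $0<T\leq\infty$ we also put
\begin{gather*}
\|G\|_{X_M}=\|G\|_{L^\infty L^2}+M^{1/2}\|G\|_{L^2L^2}+M^{-1/2}\|\cD G\|_{L^2L^2},\\
\cI F(t)=\int_0^te^{-i(t-t')\om}1_{[0,T]}(t')F(t')\,dt'.
\end{gather*}
On the whole time axis, the first term of $\|G\|_{X_M}$ is bounded by the other two.

\begin{lemma}\label{duh}
{\rm(1)} For functions of frequency $\mu$, intervals $I$, and $q\in\dot\Sigma^k$,
\[
\|e^{-it\om}f\|_{S_\mu}\ls\|f\|,\quad\|1_Iv\|_{S_\mu}\ls\|v\|_{S_\mu},\quad
\|q(D)v\|_{S_\mu}\ls\jb\mu^k\|v\|_{S_\mu},\quad\|v\|_{S_\mu}\ls\|v\|_{X_M}.
\]
{\rm(2)} With the norms on the right taken over $[0,T]$,
\begin{gather*}
\|\cI P_\mu F\|_{S_\mu}\ls\|P_\mu F\|_{L^1L^2},\qquad\|\cI P_\mu\cD G\|_{S_\mu}\ls\|P_\mu G\|_{X_M},\\
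\|\cI P_\mu F\|_{S_\mu}\ls\mu^{(n-1)/2}\|\jb x^{n+1}F\|_{L^2L^2}.
\end{gather*}
If $T=\infty$ and $v$ is any of these three integrals, with finite right-hand side,
then $e^{it\om}v(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
(1) The first estimate is Lemma \ref{str}.
The second holds because $1_I(t+\tau)\neq1_I(t)$ only on a set of measure at most $2|\tau|$.
The third follows from \eqref{Y1}, since $q(D)$ acts as convolution with a kernel
$O(\jb\mu^k\mu^n\jb{\mu y}^{-n-2})$.
For the fourth, write $e^{it\om}v=\int e^{it\tau}f_\tau d\tau$.
Then $\int\|f_\tau\|d\tau\ls\|v\|_{X_M}$, and Lemma \ref{str} bounds the last term of the norm.
The difference in the middle term is at most $\min\{2\|v\|_{L^2L^2},|\tau|\|\cD v\|_{L^2L^2}\}$.

(2) The first estimate follows from (1) and Minkowski's inequality.
For the second we may assume that $G$ has frequency $\mu$. We have
\[
\cI\cD G=1_{[0,T]}G-1_{t\geq0}e^{-it\om}G(0)+1_{t>T}e^{-i(t-T)\om}G(T).
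\]
We extend $G$ by free waves multiplied by $e^{-M{\rm dist}(t,[0,T])}$ and apply (1).
For $T=\infty$ the last term is absent and $G(t)\to0$.

For the third estimate, write $F=\int F(t,y)\delta_y\,dy$.
By \eqref{Y1} and
$\int\jb y\|F(\cdot,y)\|_{L^2_t}dy\ls\|\jb x^{n+1}F\|_{L^2L^2}$,
it suffices to prove $\|v\|_{S_\mu}^2\ls\mu^{n-1}$ for $v=\cI P_\mu(g(t)\delta_0)$,
where $g$ is supported in $[0,T]$ and $\|g\|_{L^2}=1$.
For an interval $I$ put $f_I=\int_Ig(t)e^{it\om}P_\mu\delta_0\,dt$.
Since $\om'\geq\kappa$, Plancherel's theorem gives
\[
\|f_I\|^2\ls\mu^{n-1}\|g\|_{L^2(I)}^2.
\]
This bounds the first two terms of the norm and gives the convergence as $t\to\infty$.

Let $R\geq1/\mu$. Divide the time axis into intervals $I$ of length $R/2$,
and let $I^*$ be the interval of length $4R/\kappa$ that follows $I$.
On $R\leq|x|<2R$, \eqref{off} shows that
\[
v=\sum_I1_{I^*}(t)e^{-it\om}f_I+v_1,\qquad
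|v_1|\ls\mu^n\int(1+\mu|t-t'|+\mu R)^{-10n}|g(t')|\,dt'.
\]
The square of the $L^2L^2$ norm of $v_1$ on this shell is $\ls\mu^{n-1}R(\mu R)^{-2}$.
In the same way, \eqref{off} bounds that of $v$ on $|x|\leq1/\mu$ by $C\mu^{n-2}$.
The intervals $I^*$ have bounded overlap. Hence \eqref{LE} gives
\begin{equation}\label{LE2}
\|v\|_{L^2L^2(B(0,R))}^2\ls\mu^{n-1}R\qquad(R\geq1/\mu).
\end{equation}
For $n=2$, \eqref{NR} with $k=0$ gives in addition
$N_R(v)\ls\mu\min\{1,\Theta^CR^{-1/(8J)}\}+\mu(\mu R)^{-2}$, and we sum over $R\geq\ell$.
For $n\geq3$ we use that $v$ is radial, so that
\[
\ell^{1-n}\sup_y\|v\|_{L^2(B(y,\ell))}^2\ls\sum_{R\geq\ell}R^{1-n}\|v\|_{L^2(B(0,4R))}^2,
\]
and \eqref{LE2} suffices.
\end{proof}

We shall measure pointwise size by
\[
|v|_*=\sup_{y,\ \ell\geq1}\ell^{1/4-n/2}\|v\|_{L^2(B(y,\ell))}.
\]
By the Sobolev inequality on unit balls and a dyadic decomposition of $\jb x^{-n}$,
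\begin{equation}\label{star}
|v|_*\leq\|v\|,\qquad|v|_\infty\ls\sum_{|\alpha|\leq n}|\p^\alpha v|_*,\qquad
\jb x^{-n}*|v_1v_2|\ls|v_1|_*|v_2|_*.
\end{equation}
If $v$ has frequency $\mu$, then
\begin{equation}\label{cons}
\begin{gathered}
\|v\|_{L^2L^\infty}\ls\mu_*^{1/2-\nu}\jb\mu^{n+1}\|v\|_{S_\mu,\Om},\qquad
\bigl\||v|_*\bigr\|_{L^2_t}\ls\jb\mu^{n+1}\|v\|_{S_\mu,\Om},\\
\|\jb x^{-1}v\|_{L^2L^2}\ls\mu_*^{-1/2-\nu}\jb\mu\|v\|_{S_\mu}.
\end{gathered}
\end{equation}
Indeed, with $\ell_0=1/\mu_*$, \eqref{Y1} and \eqref{Y2} give
$|v|_\infty\ls\jb\mu^n\ell_0^{-1/2}\|v\|_{Y_{\ell_0},\Om}$ and
\[
|v|_*\ls\ell_0^{1/4}|v|_\infty+\sum_{\ell\geq\ell_0}\ell^{-1/4}\|v\|_{Y_\ell,\Om},\qquad
\|\jb x^{-1}v\|\ls\ell_0^{1/2}\|v\|_{Y_{\ell_0}}+\sum_{\ell>\ell_0}\ell^{-1/2}\|v\|_{Y_\ell}.
\]

We now estimate products of waves.

\begin{lemma}\label{bil}
Let $v_1,v_2$ have frequencies $\mu_1,\mu_2$, and put
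\[
\lambda=\min\{\mu,\mu_1,\mu_2,1\},\qquad\Lambda=\max\{\mu,\mu_1,\mu_2\},\qquad
M=c_3\lambda\Lambda^2\jb\Lambda^{-4},
\]
where $c_3>0$ is a small constant.
For all signs we can write $P_\mu(v_1^\pm v_2^\pm)=F+\cD G$, with $F$ and $G$ of frequency $\mu$ and
\[
\|F\|_{L^1L^2}+\|G\|_{X_M}\ls\lambda^{-2\nu}\Lambda^{-1}\jb\Lambda^{n+4}\|v_1\|_{S_{\mu_1},\Om}\|v_2\|_{S_{\mu_2}}.
\]
\end{lemma}

\begin{proof}
Let $\ell=1/\lambda$. We first show that at a fixed time
\begin{equation}\label{prod}
\|P_\mu(v_1v_2)\|\ls\lambda^{1/2}\jb\Lambda^n
\min\bigl\{\|v_1\|_{Y_\ell,\Om}\|v_2\|,\ \|v_1\|_{Y_\ell}\|v_2\|_{L^2,\Om}\bigr\}.
\end{equation}
By duality we have to bound $\int|v_1v_2v_3|dx$, where $v_3$ has frequency $\mu$ and $\|v_3\|\leq1$.
The factor $v_i$ of lowest frequency satisfies $v_i=K*v_i$ with
$|K(x)|\ls\jb\Lambda^n\ell^{-n}\jb{x/\ell}^{-10n}$.

Let $n=2$ and $I_j=[(j-1)\ell,j\ell)$.
Let $g_k(r)$ be the norm of $v_k(r\,\cdot)$ in $L^\infty(\mathbf S^1)$ for the factor that carries $\Om$ in \eqref{prod},
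and in $L^2(\mathbf S^1)$ for the other two.
Put $c_{kj}=\|g_k\|_{L^2(I_j,rdr)}$ and $\tilde c_{kj}=\sum_{j'}\jb{j-j'}^{-n-1}c_{kj'}$.
Since $|re^{i\theta}-r'|\gtrsim|r-r'|+r|\theta|$ for $|\theta|\leq\pi$, we have
\[
\int|K(re^{i\theta}-r')|\,d\theta\ls\jb\Lambda^2(j\ell^2)^{-1}\jb{j-j'}^{-4}\qquad(r\in I_j,\ r'\in I_{j'}).
\]
Young's inequality on the circle gives $\sup_{I_j}g_i\ls\jb\Lambda^2(j\ell^2)^{-1/2}\tilde c_{ij}$. Therefore
\[
\int|v_1v_2v_3|\,dx\ls\jb\Lambda^2\sum_j(j\ell^2)^{-1/2}\tilde c_{1j}\tilde c_{2j}\tilde c_{3j}
\ls\lambda^{1/2}\jb\Lambda^2\sup_j\frac{c_{1j}}{(j\ell)^{1/2}}\Bigl(\sum_jc_{2j}^2\Bigr)^{1/2},
\]
and \eqref{prod} follows from \eqref{agmon}.
For $n\geq3$ let $c_{kj}$, $j\in\mathbf Z^n$, be the $L^2$ norms of $v_k$ on the cubes of a grid of side $\ell$.
On the $j$th cube $|v_i|\ls\jb\Lambda^n\ell^{-n/2}\tilde c_{ij}$.
So the integral is $\ls\jb\Lambda^n\ell^{-n/2}\sup_jc_{1j}\|v_2\|$, which is again \eqref{prod}.

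Let $Q_M$ be the space-time multiplier $1-\chi_0((\tau+\om(\xi))/M)$, where $\tau$ is dual to $t$.
It commutes with $\Om$, and $Q_Mv$ is an average of $e^{it'\om}v(\cdot+t')$ against a Schwartz function of $Mt'$.
Hence, for $v$ of frequency $\mu_j$,
\[
\|Q_Mv\|_{L^\infty L^2}+M^{1/2}\|(1-Q_M)v\|_{L^2L^2}+\|(Q_{2M}-Q_M)v\|_{X_M}\ls\|v\|_{S_{\mu_j}}.
\]
This holds for every value of $M$.
The function $v-Q_Mv$ is a sum of $O(\log(2/M))$ terms $(Q_{2M'}-Q_{M'})v$ and one term $(1-Q_{M'})v$ with $M'\simeq1$.
By Lemma \ref{duh} (1) and \eqref{Y1},
\[
\|v\|_{L^2Y_\ell}+\|Q_Mv\|_{L^2Y_\ell}\ls\jb\Lambda\ell^\nu\log(2/M)\|v\|_{S_{\mu_j}}
\ls\jb\Lambda^2\lambda^{-2\nu}\|v\|_{S_{\mu_j}}.
\]
Now put
\[
F=P_\mu\bigl\{((1-Q_M)v_1)^\pm v_2^\pm+(Q_Mv_1)^\pm((1-Q_M)v_2)^\pm\bigr\},\qquad
F'=P_\mu\bigl\{(Q_Mv_1)^\pm(Q_Mv_2)^\pm\bigr\}.
\]
We apply \eqref{prod}, measuring in $Y_\ell$ a factor that does not contain $1-Q_M$. This gives
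\[
\|F\|_{L^1L^2}+M^{-1/2}\|F'\|_{L^2L^2}
\ls M^{-1/2}\lambda^{1/2-2\nu}\jb\Lambda^{n+2}\|v_1\|_{S_{\mu_1},\Om}\|v_2\|_{S_{\mu_2}}.
\]
By Lemma \ref{disp} (2), $|\tau+\om(\xi)|\geq M$ on the spectrum of $F'$ if $c_3$ is small.
Thus $G=\cD^{-1}F'$ satisfies $\|G\|_{X_M}\ls M^{-1/2}\|F'\|_{L^2L^2}$.
\end{proof}

\section{Reduction of the model}\label{sec:red}
In this section $(\eta,\bp)$ is a solution with $U\in C([0,T];H^m)$,
and $\ep_0$ and $\sup_t\|U\|_m$ are small. We put
\[
s=m-1,\qquad d=\lfloor m/2\rfloor,\qquad V=(\eta,\p\eta,\bp',\p\bp,\p\p\bp),\qquad\psi=\eta+i\om(D)\phi.
\]
The coefficients of $\mathscr L$ are polynomials in $H$, $\nabla b$, and $\Delta b$.
By \cite[Lemma 3.3]{NI}, for $1\leq k\leq m$ the equation $\mathscr L\bs\varphi=\bs F$ has a unique solution with
\begin{equation}\label{ell}
\|\nabla\varphi_0\|_{k-1}+\|\bs\varphi'\|_k\ls\|\nabla F_0\|_{k-1}+\|\bs F'\|_{k-2},
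\end{equation}
and $\|\bs\varphi\|_k\ls\|F_0\|_k+\|\bs F'\|_{k-2}$ if $F_0\in L^2$.
By \eqref{IK} and \eqref{comp},
\[
\mathscr L_0\p_t\bp=-\eta-\tfrac12(|\bu|^2+w^2),\qquad
\mathscr L_i\p_t\bp=-(\p_t\eta)(\p_H\mathscr L_i)\bp\quad(i\geq1).
\]
Applying the estimate to this system and to its time derivative, we obtain
\begin{equation}\label{VU}
V\in C([0,T];H^s),\qquad\|V\|_s\simeq\|U\|_m.
\end{equation}

Let $\cP_j$ be the set of polynomials in spatial derivatives of $V$ and in $\p^\alpha b$, $|\alpha|\leq3$,
whose monomials have degree at least two, contain at least one factor from $V$,
and carry at most $j$ derivatives in total on the factors from $V$.
We write $\cP(U)$ and $\cP(U,\p_t\bp)$ for the elements of $\cP_0$ that involve only the indicated variables
and $\p^\alpha b$, $|\alpha|\leq2$. The derivatives $\p$ map these two sets into $\cP_0$.
The nonlinear terms will belong to the classes
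\[
\cN^k=\Sigma^k\cP_0+\Sigma^{k-1}\cP_1+\Sigma^{k-2}\cP_2.
\]
Here and below such expressions denote finite sums, and inclusions are understood componentwise.

\begin{lemma}\label{red}
Let $\cH=2\bu\cdot\nabla\p_t+\sum_{j,k}u_ju_k\p_j\p_k-\kappa(aH-1)\Delta$. Then
\begin{align}
&\cD\psi\in\nabla\cdot\cN^0+\om(D)\cN^0,\label{R1}\\
&V\in\dot\Sigma^1\psi+\dot\Sigma^1\bar\psi+\cN^1,\label{R2}\\
&V\in\Sigma^1\eta+\Sigma^0\p_t\eta+\Sigma^0(1-\Pi')\nabla\phi+\cN^0,\label{R3}\\
&(\p_t^2+\om(D)^2+\cH)\eta\in\cN^0.\label{R4}
\end{align}
\end{lemma}

\begin{proof}
Let $D_t=\p_t+\bu\cdot\nabla$ and $\mathsf H={\rm diag}(H^{p_0},\ldots,H^{p_N})$.
Expanding $L_{ij}$ and dividing the $i$th equation of \eqref{IK} by $H^{p_i}$, we get
\begin{equation}\label{E1}
(D_t\eta)\one+HA_0\mathsf H\Delta\bp-A_1\bp\in\cP(U).
\end{equation}
Thus $(-A_0\Delta+A_1)\bp=(D_t\eta)\one+\bs g$ with $\bs g\in A_0(H\mathsf H-I)\Delta\bp+\cP(U)$.
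The equation with $i=0$ reads
\begin{equation}\label{mass}
\p_t\eta\in-\Delta(A_0\bs e_0\cdot\bp)+\nabla\cdot\cP(U).
\end{equation}
Using it to express $\p_t^2\eta$, we see that $\p_t^j\bs g\in\cP_j$ for $j=0,1,2$.
Moreover, $\one\cdot\bp-\phi\in\cP(U)$ and $\one\cdot\p_t\bp+\eta\in\cP(U,\p_t\bp)$.
Hence \eqref{solve} gives
\[
\bp\in\bs e(D)(\phi+\cP(U))+E(D)\bs g,\qquad
\p_t\bp\in\bs e(D)(-\eta+\cP(U,\p_t\bp))+E(D)\p_t\bs g.
\]
Since $\bs e\in\Sigma^0$ and $E\in\Sigma^{-2}$, it follows that
\begin{equation}\label{phi}
(1,\nabla)(\bp-\bs e(D)\phi)\in\cN^0,\qquad(1,\p)(\p_t\bp+\bs e(D)\eta)\in\cN^0.
\end{equation}
By \eqref{mass} and \eqref{omega}, and by the last equation of \eqref{IK},
\begin{equation}\label{can}
\p_t\eta-\om^2\phi\in\nabla\cdot\cN^0,\qquad\p_t\phi+\eta=w\p_t\eta-\tfrac12(|\bu|^2+w^2)\in\cP_0.
\end{equation}
This proves \eqref{R1}.

The last $N$ components of $\bs e(D)\phi$ lie in $\Sigma^{-1}\nabla\phi$.
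By \eqref{E1} we have $A_0\Delta\bp\in A_1\bp-(\p_t\eta)\one+\cP_0$, where $A_1\bp$ involves only $\bp'$.
Also $\nabla^2\bp\in\Sigma^0\Delta\bp+\Sigma^0\nabla\bp$.
With \eqref{phi}, these facts show that $V\in\Sigma^1\eta+\Sigma^0\p_t\eta+\Sigma^0\nabla\phi+\cN^0$.
Eliminating $\Pi'\nabla\phi$ by \eqref{can} gives \eqref{R3}.
Eliminating $\p_t\eta$ instead, and using $\eta={\rm Re}\,\psi$ and $\nabla\phi=\nabla\om^{-1}{\rm Im}\,\psi$,
gives \eqref{R2}.

By the definition of $a$, differentiation of the last equation of \eqref{IK} gives
$\bl\cdot D_t\p_k\bp+a\p_k\eta\in\cP(U,\p_t\bp)$.
Taking the divergence, we get $\bl\cdot D_t\Delta\bp+a\Delta\eta\in\cP_0$.
On the other hand, we take the inner product of \eqref{E1} with $\bs r$, use \eqref{alg}, and apply $D_t$:
\[
D_t^2\eta+\kappa H\,\bl\cdot D_t\Delta\bp-\bs r\cdot A_1\p_t\bp\in\cP_0.
\]
By \eqref{phi} and \eqref{alg}, these two relations give
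$D_t^2\eta-\kappa aH\Delta\eta+(\om^2+\kappa\Delta)\eta\in\cN^0$.
Since $(D_t\bu)\cdot\nabla\eta\in\cP_0$, this is \eqref{R4}.
\end{proof}

\begin{lemma}\label{rot}
We have $\Om V\in C([0,T];H^d)$ and $\|\Om V(0)\|_d\ls\ep_0$.
\end{lemma}

\begin{proof}
Let $n=2$ and $\Om_R=(1-\chi_0(x/R))\Om$ with $R\geq1$.
All derivatives of positive order of the coefficients of $\Om_R$ are bounded uniformly in $R$.
So the commutator of $\Om_R$ with an element of $\Sigma^k$ has order $k$ uniformly.
Hence $\|\Om_RF\|_d\ls(\ep_0+\|V\|_s)\|\Om_RV\|_d+\|V\|_s$ for $F\in\cN^0$.
By \eqref{R3} and the smallness,
\[
\|\Om_RV\|_d\ls y+\|V\|_s,\qquad y:=\|\Om_R\eta\|_{d+1}+\|\p_t\Om_R\eta\|_d+\|\Om_R\nabla\phi\|_{d-1}.
\]
At $t=0$ we apply $\Om_R$ to \eqref{comp} and use \eqref{ell} with $k=d+2$.
This gives $\|\Om_RU_{(0)}\|_{d+1}\ls\ep_0$, and then $y(0)\ls\ep_0$ by \eqref{mass}.

By \eqref{R4} and \eqref{can},
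\[
\|(\p_t^2-\kappa\Delta+\cH)\Om_R\eta\|_d+\|\p_t\Om_R\nabla\phi\|_{d-1}\ls1+y.
\]
The usual energy estimate for wave equations and Gronwall's inequality bound $y$ on $[0,T]$ uniformly in $R$.
Letting $R\to\infty$, we get $\Om V\in L^\infty H^d$ and the bound at $t=0$.
Now $\Om\eta$ solves a wave equation with source in $L^\infty H^d$,
so $(\Om\eta,\p_t\Om\eta,\Om\nabla\phi)$ is continuous in $H^{d+1}\times H^d\times H^{d-1}$.
Finally, \eqref{R3} shows that $(1-K(t))\Om V$ is continuous in $H^d$,
where $K(t)$ is a small operator on $H^d$ that is continuous in norm.
\end{proof}

\section{A priori estimates}\label{sec:apr}
We fix a large integer $r=r(n)$.
It has to exceed the numbers of derivatives that are lost below in the symbolic calculus and in kernel estimates,
and these depend only on $n$.
We take $m_0=8r+2$, so that $d\geq4r$ and $s\geq d+4r$.
The letter $\Gamma$ denotes any of the operators $\p^\alpha$ with $|\alpha|\leq s$ and $\p^\alpha\Om$ with $|\alpha|\leq d$.
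The function $\psi^T=e^{-it\om}\psi(0)+\cI\cD\psi$ extends $\psi$ from $[0,T]$ to all times. Put
\begin{align*}
\mathscr E&=\sum_\Gamma\bigl(\|\Gamma V\|_{L^\infty L^2}+\|\jb x^{-1}\Gamma V\|_{L^2L^2}\bigr),&
\mathscr S&=\sum_\Gamma\sup_\mu\mu_*^{-\sigma}\jb\mu^{-n-1}\|P_\mu\Gamma\psi^T\|_{S_\mu},\\
Z(t)&=\sum_{|\alpha|\leq d+r}|\p^\alpha V(t)|_*,&\mathscr Z&=\|Z\|_{L^2_t}.
\end{align*}
From now on all norms in time, except those of $S_\mu$, are taken over $[0,T]$.

\begin{proposition}\label{boot}
There are $\ep_1,C_1>0$, independent of $T$, such that if $\ep_0\leq\ep\leq\ep_1$ and
$\mathscr E+\mathscr S+\mathscr Z\leq\ep$, then $\mathscr E+\mathscr S+\mathscr Z\leq C_1(\ep_0+\ep^{3/2})$.
\end{proposition}

We assume these hypotheses throughout the section. They imply $Z(t)\ls\ep$ and
\begin{equation}\label{psi}
\|P_\mu(\psi^T,\Om\psi^T)\|_{S_\mu}\ls\mathscr S\mu_*^\sigma\jb\mu^{n+1-d},\qquad
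\|P_\mu\psi^T\|_{S_\mu,\Om}\ls\mathscr S\mu_*^\sigma\jb\mu^{n+1-d-2r}.
\end{equation}
Since $\sigma>1/2+\nu$, \eqref{cons} and Bernstein's inequality give
\begin{equation}\label{Z1}
\|Z_1\|_{L^2_t}+\|Z_1\|_{L^\infty_t}\ls\ep,\qquad
Z_1(t):=\sum_\lambda\lambda^{-1}\jb\lambda^{d+r}|P_\lambda\psi(t)|_\infty.
\end{equation}

We first describe the differentiated equations.
A {\it coefficient} is a nonconstant monomial in $\p^\alpha V$ $(|\alpha|\leq d+4)$,
$\p^\alpha b$ $(|\alpha|\leq m+4)$, and $\p^\alpha\Om b$ $(|\alpha|\leq m+3)$.
Let $\cR$ be the set of finite sums of terms
\[
q_1(D)\bigl(g\,q_2(D)\Gamma V\bigr),\qquad q_1,q_2\in\Sigma^0,\quad g\text{ a coefficient},
\]
where $V$ stands for any of its components.
Since $|g|\ls Z+\ep\jb x^{-n-2}$,
\begin{equation}\label{R}
\|F\|_{L^2L^2}+\|F\|_{L^\infty L^2}\ls\ep^2\qquad(F\in\cR).
\end{equation}
Let $P\in\cP_j$ with $j\leq2$.
In each monomial of $\Gamma P$, single out the factor from $V$ that carries $\Om$,
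or one of highest order if there is no such factor.
It has the form $\p^\beta\Gamma'V$ with $|\beta|\leq j$, and the other factors from $V$ have order at most $d+2$.
Moving $\p^\beta$ outside by Leibniz's rule, we obtain
\begin{equation}\label{GN}
\Gamma\cN^k\subset\Sigma^k\cR.
\end{equation}
The coefficients of $\cH$ are polynomials without constant term in $U,\p_t\bp,b,\nabla b$,
and each term of $\cH$ contains a spatial derivative.
The same count therefore gives $[\Gamma,\cH]\eta\in\cR$.
Since $1-\Pi$ is smoothing, $[\Pi,\cH]\Gamma\eta\in\cR$ as well.
Thus by \eqref{R4} and \eqref{R3} the real functions $\zeta_\Gamma=\Pi\Gamma\eta$ satisfy
\begin{gather}
(\p_t^2+\om^2+\cH)\zeta_\Gamma\in\cR,\label{zeta}\\
\Pi\Gamma V\in\sum_{\Gamma'}\bigl(\Sigma^1\zeta_{\Gamma'}+\Sigma^0\p_t\zeta_{\Gamma'}\bigr)+\cR.\label{Vzeta}
\end{gather}

We call $f=q(D)\psi^\pm$ with $q\in\dot\Sigma^{d+5}$ a {\it wave coefficient}. It satisfies $|f|_\infty\ls Z_1$.
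Every coefficient can be written as
\begin{equation}\label{split}
g=(\text{a sum of wave coefficients})+g_1+g_2,\qquad|g_1|\ls Z^2,\quad|g_2|\ls\ep\jb x^{-n-2}.
\end{equation}
This is clear unless $g=\p^\alpha V$. In that case we use \eqref{R2} and write each multiplier in $\cN^1$
as a power of $1-\Delta$ followed by convolution with a rapidly decreasing kernel.

Next we factor the wave operator. Put
\[
\tilde\om=\chi_0(4D)\om(D),\qquad\gamma=\sqrt{aH}-1,\qquad\cA=\bu\cdot\nabla+i\gamma\tilde\om,\qquad
\cD_*=\p_t+i\tilde\om+\cA.
\]
Note that $\tilde\om\in\Sigma^1$ and $\tilde\om\Pi'=\om\Pi'$.
Let $\cW$ be the space of $W\in C([0,T];L^2)$ for which
\[
\|W\|_\cW=\|W\|_{L^\infty L^2}+\|\jb x^{-1}W\|_{L^2L^2}+\|\cD_*W\|_{L^2L^2}<\infty.
\]
The functions $\bu$, $\gamma-(\sqrt{1-b}-1)$, $\p_t\bu$, $\p_t\gamma$, and their derivatives up to order $r$ are $O(Z)$.
By the symbolic calculus, the estimate
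\begin{equation}\label{neg}
\|Kv\|\ls Z(t)\|v\|+\ep\|\jb x^{-1}v\|
\end{equation}
holds for $K=\cA+\cA^*$, for $K=[\cA,B]$ if $B$ has order $0$,
and for $K=\cA B$, $B\cA$, $B\bar\cA$ if $B$ has order $-1$.
Here $\bar\cA=\bu\cdot\nabla-i\gamma\tilde\om$, and the constants are proportional to a seminorm of the symbol of $B$.
In particular,
\begin{equation}\label{weak}
\|(\p_t+i\tilde\om)W\|_{L^2H^{-1}}\ls\|W\|_\cW.
\end{equation}
We call $v$ {\it admissible} if $v=\Pi'(W_1+\overline{W_2})+v_0$ with
$\|W_1\|_\cW+\|W_2\|_\cW+\|v_0\|_{L^2L^2}\ls\ep$.

\begin{lemma}\label{adm}
Admissibility is preserved by multipliers in $\Sigma^0$, and by multiplication by a bounded function $\theta(x)$
with $|\p^\alpha\theta|\ls\jb x^{-1}$ for $\alpha\neq0$.
The functions $\p\zeta_\Gamma$ and $\Pi\Gamma V$ are admissible.
\end{lemma}

\begin{proof}
For $q\in\Sigma^0$, $[\cD_*,q(D)]=[\cA,q(D)]$ satisfies \eqref{neg}.
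Also $\|[\cD_*,\theta]W\|+\|[\Pi',\theta]W\|\ls\|\jb x^{-1}W\|$.
This proves the first assertion.

Let $\zeta=\zeta_\Gamma$ and $W=D_t\zeta-i(1+\gamma)\om\zeta$.
Since $\cD_*=D_t+i(1+\gamma)\tilde\om$, we compute
\begin{align*}
\cD_*W={}&(\p_t^2+\om^2+\cH)\zeta+(D_t\bu)\cdot\nabla\zeta+(aH-1)(\om^2+\kappa\Delta)\zeta\\
&-i(D_t\gamma)\om\zeta-i(1+\gamma)[\bu\cdot\nabla,\tilde\om]\zeta+(1+\gamma)[\tilde\om,\gamma]\om\zeta.
\end{align*}
The first term is in $\cR$.
Since $\om^2+\kappa\Delta\in\Sigma^0$, the others have norm $\ls Z\|\zeta\|_1+\ep\|\jb x^{-1}\zeta\|_1$.
Hence $\|W\|_\cW\ls\ep$. It follows that
\[
\p_t\zeta=\Pi'({\rm Re}\,W-\bu\cdot\nabla\zeta),\qquad\om\zeta=-\Pi'({\rm Im}\,W+\gamma\om\zeta)
\]
are admissible. We conclude by $\Sigma^1\zeta\subset\Sigma^0\om\zeta$, \eqref{Vzeta}, and \eqref{R}.
\end{proof}

We say that a function $F$ is {\it controlled} if
\begin{equation}\label{ctrl}
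\Bigl|\int_0^t(\Pi'F,W')\,dt'\Bigr|\ls\ep^2\|W'\|_\cW,\qquad\|\cI P_\mu F\|_{S_\mu}\ls\mu^n\ep^2
\end{equation}
for all $t\leq T$, $W'\in\cW$, and $\mu\geq2$. For such $\mu$ we have $P_\mu=P_\mu\Pi'$.
The next lemma is the normal form transformation.

\begin{lemma}\label{NF}
If $f$ is a wave coefficient and $\|W\|_\cW\ls\ep$, then $f\,\Pi'W^\pm$ is controlled.
\end{lemma}

\begin{proof}
Let $f=q(D)\psi^\iota$, and consider $W^{\iota'}$, where $\iota,\iota'$ are signs. Put
\[
\Phi=\om(\xi+\xi')-\iota'\om(\xi)-\iota\om(\xi'),\qquad
\mathfrak b(\xi',\xi)=\frac{\chi_0(2\xi+2\xi')\chi_0(2\xi)}{i\Phi}.
\]
On the support of $\mathfrak b$ we have $|\xi|,|\xi+\xi'|\geq1/2$,
and Lemma \ref{disp} (2) gives $|\Phi|\gtrsim|\xi'|\jb{\xi'}^{-2}$.
For $\iota'=+$ we write
$\om(\xi+\xi')-\om(\xi)=\int_0^1\xi'\cdot\nabla\tilde\om(\xi+\theta\xi')\,d\theta$
and use Peetre's inequality. We find
\[
|\p_{\xi'}^\alpha\p_\xi^\beta\mathfrak b|\ls|\xi'|^{-1-|\alpha|}\jb{\xi'}^{C(\alpha,\beta)}\jb\xi^{-|\beta|}.
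\]
For $\iota'=-$ we have $\Phi\gtrsim|\xi|$ if $|\xi'|\leq\sqrt\kappa|\xi|/2$,
and hence $|\Phi|\gtrsim\jb\xi\jb{\xi'}^{-2}$ on the whole support.
The same bound then holds with an additional factor $\jb\xi^{-1}$.

Let $B[f]$ be the operator with symbol $(\mathfrak b(D_x,\xi)f)(x)$.
It has order $0$ if $\iota'=+$ and order $-1$ if $\iota'=-$.
Decomposing $f=\sum P_\lambda f$, we see that the seminorms we need are $O(Z_1(t))$.
So $G=B[f]W^{\iota'}$ satisfies
\begin{equation}\label{G}
\|G\|_{L^2L^2}+\|G\|_{L^\infty L^2}\ls\ep^2.
\end{equation}
With $f_1=(\p_t+i\iota\om)f$, the definition of $\mathfrak b$ gives
\begin{equation}\label{nf1}
\cD G=\Pi'(f\,\Pi'W^{\iota'})+B[f_1]W^{\iota'}+B[f]\bigl((\p_t+i\tilde\om)W\bigr)^{\iota'}.
\end{equation}

By \eqref{R1}, $f_1\in|D|\dot\Sigma^{d+5}\cP_2$.
The factor $|D|$ cancels the singularity of $\mathfrak b$ at $\xi'=0$.
A multiplier in $\dot\Sigma^{-n-1}$ has a kernel $O(\jb x^{-n})$.
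Thus a monomial $P\in\cP_2$ contributes to $B[f_1]$ a symbol whose relevant derivatives $\p_x^\alpha\p_\xi^\beta$
are bounded by
\[
C\jb\xi^{-|\beta|}\sum_{|\alpha'|\leq d+r-n-2}\jb x^{-n}*|\p^{\alpha'}P|.
\]
If $P$ has two factors from $V$, the sum is $O(Z^2)$ by \eqref{star}.
Otherwise $P$ contains $b$, and the sum is $O(\ep Z\jb x^{-n})$. Therefore
\[
\|B[f_1]W^{\iota'}\|\ls Z^2\|W\|+\ep Z\|\jb x^{-1}W\|,
\]
which is $O(\ep^2)$ in $L^1_t\cap L^2_t$.
By \eqref{Z1} and \eqref{weak}, the last term of \eqref{nf1} is $O(\ep^2)$ in $L^1H^{-1}\cap L^2H^{-1}$.
It follows that $\|\cD G\|_{L^2H^{-1}}\ls\ep^2$.
Now \eqref{nf1}, \eqref{G}, and Lemma \ref{duh} (2) with $M=1$ give the second estimate in \eqref{ctrl}.

For the first estimate we cannot lose a derivative.
With $\cA^+=\cA$ and $\cA^-=\bar\cA$, we rewrite \eqref{nf1} as
\[
\cD_*G=\Pi'(f\,\Pi'W^{\iota'})+B[f_1]W^{\iota'}+B[f](\cD_*W)^{\iota'}
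+\bigl(\cA B[f]-B[f]\cA^{\iota'}\bigr)W^{\iota'}.
\]
By \eqref{neg}, the last term has norm $\ls Z_1(Z\|W\|+\ep\|\jb x^{-1}W\|)$ for both signs $\iota'$.
So the last three terms are $O(\ep^2)$ in $L^1L^2\cap L^2L^2$.
Finally, by Friedrichs' lemma on mollifiers,
\[
(\cD_*G,W')=\frac d{dt}(G,W')-(G,\cD_*W')+(G,(\cA+\cA^*)W').
\]
By \eqref{G} and \eqref{neg}, the integral of the right-hand side is $O(\ep^2\|W'\|_\cW)$.
\end{proof}

\begin{lemma}\label{rem}
Let $F\in\cR$ and let $v$ be admissible. Then
\[
\Bigl|\int_0^t(F,v)\,dt'\Bigr|\ls\ep^3\quad(t\leq T),\qquad
\|\cI P_\mu F\|_{S_\mu}\ls\mu^n\ep^2\quad(\mu\geq2).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{adm} and \ref{duh} (1) we may drop the outer multiplier and take $F=gv_1$ with $v_1=q_2(D)\Gamma V$.
The part $v_0$ of $v$ is handled by \eqref{R}, and $\bar F$ has the same form as $F$.
It therefore suffices to show that $F$ is controlled.

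By Lemma \ref{duh} (2) and the definition of $\cW$, a function is controlled if it is $O(\ep^2)$ in $L^1L^2$
or in $\jb x^{-n-1}L^2L^2$.
This covers the terms $g_1v_1$ and $g_2v_1$ from \eqref{split}.
It also covers $fv_0$ whenever $f$ is a wave coefficient and $\|v_0\|_{L^2L^2}\ls\ep$.
Since $\Pi v_1$ is admissible, Lemma \ref{NF} shows that $f\,\Pi v_1$ is controlled.

By \eqref{R2}, \eqref{GN}, and \eqref{R}, the function $(1-\Pi)v_1$ is, up to such a $v_0$,
a sum of terms $v_2=q(D)\Om^j\psi^\pm$, where $j\leq1$ and $q\in\dot\Sigma^0$ is supported in $|\xi|\leq2$.
We replace $\psi$ by $\psi^T$ and apply Lemma \ref{bil} to $\Pi'P_\mu(P_{\mu_1}f\,P_{\mu_2}v_2)$.
Here $\mu_2\ls1$, $\mu\simeq\Lambda\simeq\jb{\mu_1}$, $\lambda\gtrsim\mu_{1*}\mu_{2*}$,
and $1\leq M^{-1/2}\ls\lambda^{-1/2}\Lambda$.
Summing with the help of \eqref{psi}, we get $\Pi'(fv_2)=F_1+\cD G$, where $\om G=\tilde\om G$ and
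\begin{multline*}
\|F_1\|_{L^1L^2}+\|G\|_{L^\infty L^2}+\|G\|_{L^2H^1}+\|\cD G\|_{L^2L^2}\\
\ls\ep^2\sum_{\mu_1}\sum_{\mu_2\ls1}(\mu_{1*}\mu_{2*})^{\sigma-1/2-2\nu}\jb{\mu_1}^{-1}\ls\ep^2.
\end{multline*}
The second estimate in \eqref{ctrl} follows from Lemma \ref{duh} (2).
The first follows from \eqref{weak} and $(\cD G,W')=\frac d{dt}(G,W')-(G,(\p_t+i\tilde\om)W')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
{\it Step 1: $\mathscr S\ls\ep_0+\ep^2$.}
We have $\nabla\phi=\bu+w\nabla\eta$ and $\om\phi\in\dot\Sigma^0\nabla\phi$.
So \eqref{data} gives $\|P_\mu\Gamma\psi(0)\|\ls\mu_*^\sigma\ep_0$.
For $\mu\geq2$, \eqref{R1}, \eqref{GN}, and Lemma \ref{rem} give
$\|\cI P_\mu\cD\Gamma\psi\|_{S_\mu}\ls\mu^{n+1}\ep^2$.

Let $\mu\leq1$. The derivative in \eqref{R1} provides a factor $\mu$, and $1-2\nu\geq\sigma$.
So it suffices to show that
\[
\|\cI P_\mu\Om^jP\|_{S_\mu}\ls\mu^{-2\nu}\ep^2\qquad(P\in\cP_2,\ j\leq1).
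\]
The monomials of $\Om^jP$ have the form $gv_1$, where $g$ is a coefficient and $v_1=\p^\alpha\Om^{k}V$
with $|\alpha|\leq2$, $k\leq1$.
We decompose $g$ by \eqref{split} and $v_1$ by \eqref{R2}.
As in the last proof, Lemma \ref{duh} (2) bounds all the resulting terms by $C\ep^2$,
except those of the form $f\,q(D)\Om^k\psi^\pm$ with $q\in\dot\Sigma^3$.
To these we apply Lemma \ref{bil} and \eqref{psi}.
Since $\lambda\geq\mu\mu_{1*}\mu_{2*}$ and $\Lambda\geq(\mu_{1*}\mu_{2*})^{1/2}$, their contribution is at most
\[
C\mu^{-2\nu}\ep^2\sum_{\mu_1,\mu_2}(\mu_{1*}\mu_{2*})^{\sigma-1/2-2\nu}\jb{\mu_1}^{-1}\jb{\mu_2}^{-1}
\ls\mu^{-2\nu}\ep^2.
\]

{\it Step 2: $\mathscr Z$ and the low frequencies.}
We use \eqref{R2}.
Its nonlinear part is estimated by \eqref{GN}, \eqref{R}, and $|v|_*\leq\|v\|$.
Its linear part is estimated by \eqref{cons} and \eqref{psi}. This gives
\begin{equation}\label{low}
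\mathscr Z+\|(1-\Pi)\Gamma V\|_{L^\infty L^2}+\|\jb x^{-1}(1-\Pi)\Gamma V\|_{L^2L^2}
\ls\mathscr S+\ep^2\ls\ep_0+\ep^2.
\end{equation}
Since $\zeta_\Gamma={\rm Re}\,\Pi\Gamma\psi$, \eqref{cons} also gives
\begin{equation}\label{low2}
\|\jb x^{-1}\jb D^{-n-3}\zeta_\Gamma\|_{L^2L^2}\ls\mathscr S\ls\ep_0+\ep^2.
\end{equation}

{\it Step 3: energy and local energy.}
Let $\zeta=\zeta_\Gamma$, and put
\[
\bs X=\frac x{1+\jb x},\qquad\mathcal M=\bs X\cdot\nabla+\frac12\nabla\cdot\bs X.
\]
The operator $\mathcal M$ is skew-symmetric, and $|\p^\alpha\bs X|\ls\jb x^{-|\alpha|}$.
The symmetric matrix $\nabla\bs X$ has eigenvalues $(1+\jb x)^{-1}$ and $\jb x^{-1}(1+\jb x)^{-1}$,
so $\nabla\bs X\geq\frac12\jb x^{-2}$.
We claim that
\begin{equation}\label{mult}
\Bigl|\int_0^t((\p_t^2+\om^2)\zeta,v)\,dt'\Bigr|\ls\ep^3\qquad
\text{for}\quad v=\p_t\zeta,\ \mathcal M\zeta,\ \jb x^{-2}\zeta.
\end{equation}
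After integration by parts, the identities below contain only first derivatives of $\zeta$.
They are justified by mollifying in $x$ and using Friedrichs' lemma.

The three functions $v$ are admissible by Lemma \ref{adm} and the bound on $\mathscr E$.
By \eqref{zeta} and Lemma \ref{rem}, only $\int(\cH\zeta,v)\,dt'$ has to be estimated.
Write $\cH=\sum_{j,k=0}^ng_{jk}\p_j\p_k$ with $\p_0=\p_t$, $g_{jk}=g_{kj}$, and $g_{00}=0$.
Each $v$ is a sum of terms $\theta\p_l\zeta$ with $\theta\in\{1,X_1,\ldots,X_n\}$
and of a term $\theta_1\zeta$ with $|\theta_1|+|\nabla\theta_1|\ls\jb x^{-1}$.
For $\theta_1\zeta$, one integration by parts in $x$ and \eqref{R} give the bound $C\ep^3$.
For $\theta\p_l\zeta$ we use
\[
2(\cH\zeta)\p_l\zeta=\sum_{j,k}g_{jk}\{2\p_j(\p_k\zeta\,\p_l\zeta)-\p_l(\p_j\zeta\,\p_k\zeta)\}
\]
and integrate by parts in $(t,x)$.
The boundary terms are $O(\ep^3)$, and by \eqref{R} so are the terms containing $\nabla\theta$.
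The other terms pair $(\p g_{jk})\p\zeta\in\cR$ with the admissible function $\theta\p\zeta$,
and Lemma \ref{rem} applies. This proves \eqref{mult}.

The choice $v=\p_t\zeta$, together with Lemma \ref{rot}, gives
\begin{equation}\label{en}
\|\p_t\zeta(t)\|^2+\|\zeta(t)\|_1^2\ls\ep_0^2+\ep^3.
\end{equation}
For $v=\mathcal M\zeta$ we have $(\p_t^2\zeta,\mathcal M\zeta)=\frac d{dt}(\p_t\zeta,\mathcal M\zeta)$ and
$(\om^2\zeta,\mathcal M\zeta)=\frac12([\om^2,\mathcal M]\zeta,\zeta)$.
The symbol of $\frac12[\om^2,\mathcal M]$ is $\varrho^2\,\xi\cdot(\nabla\bs X)\xi$,
up to a symbol of order $1$ with weight $\jb x^{-2}$. Hence
\begin{align*}
(\om^2\zeta,\mathcal M\zeta)
&\geq\bigl((\nabla\bs X)\nabla\varrho(D)\zeta,\nabla\varrho(D)\zeta\bigr)-C\|\jb x^{-1}\zeta\|_1\|\jb x^{-1}\zeta\|\\
&\geq C^{-1}\|\jb x^{-1}\zeta\|_1^2-C\|\jb x^{-1}\jb D^{-n-3}\zeta\|^2,
\end{align*}
where we used $\varrho^{-1}\in\Sigma^0$ and interpolation.
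By \eqref{mult}, \eqref{en}, and \eqref{low2}, we get $\|\jb x^{-1}\zeta\|_{L^2H^1}^2\ls\ep_0^2+\ep^3$.
Finally,
\[
\|\jb x^{-1}\p_t\zeta\|^2=\frac d{dt}(\p_t\zeta,\jb x^{-2}\zeta)+(\om^2\zeta,\jb x^{-2}\zeta)
-((\p_t^2+\om^2)\zeta,\jb x^{-2}\zeta),
\]
so the same bound holds for $\|\jb x^{-1}\p_t\zeta\|_{L^2L^2}^2$.
With \eqref{Vzeta}, \eqref{R}, and \eqref{low}, these estimates give $\mathscr E\ls\ep_0+\ep^{3/2}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:pf}
\begin{proof}[Proof of Theorem \ref{main}]
The estimate in \eqref{VU} applies to the initial data, so $H,a\geq1/2$ at $t=0$.
The theorem of \cite{NI} therefore gives a unique solution on a maximal interval $[0,T_*)$.
Let $\mathscr N(T)=\mathscr E+\mathscr S+\mathscr Z$.

As long as $\|U\|_m$ stays small, $\mathscr E$ and $\mathscr Z$ are finite and continuous in $T$,
by \eqref{VU} and Lemma \ref{rot}.
The same holds for $\mathscr S$.
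Indeed, \eqref{R1} and \eqref{GN} give $\|P_\mu\cD\Gamma\psi\|\leq C\mu$ on compact time intervals,
and then $\|P_\mu\Gamma(\psi^T-\psi^{T'})\|_{S_\mu}\leq C\mu|T-T'|$ by Lemma \ref{duh} (2).
After enlarging $C_1\geq1$, we have $\mathscr N(+0)\leq C_1\ep_0$.

Put $\ep=3C_1\ep_0$, and take $\ep_*$ so small that $\ep\leq\ep_1$ and $\ep^{3/2}\leq\ep_0$.
By Proposition \ref{boot}, $\mathscr N(T)\leq3C_1\ep_0$ implies $\mathscr N(T)\leq2C_1\ep_0$.
By continuity, the latter bound holds for all $T<T_*$.
In particular $\|U\|_m\ls\ep_0$ and $H,a\geq1/2$ on $[0,T_*)$.
Since \eqref{comp} holds at every time, the local theorem extends the solution from any $T<T_*$ by a fixed length of time.
Thus $T_*=\infty$, and \eqref{est} follows from the bounds on $\mathscr E$ and $\mathscr Z$.

By Fatou's lemma the bound on $\mathscr N$ holds for $T=\infty$ too.
Step 1 above, with Lemmas \ref{NF} and \ref{rem}, then represents $P_\mu\cD\psi$ on $[0,\infty)$
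as an absolutely convergent sum of terms of the three kinds in Lemma \ref{duh} (2).
Hence $e^{it\om}P_\mu\psi(t)$ converges in $L^2$ for each $\mu$.
Since $\|P_\mu\psi(t)\|\ls\ep_0\min\{\mu^\sigma,\mu^{1-m}\}$,
the function $e^{it\om}\psi(t)$ has a limit $\psi_\infty$ in $H^{m-2}$.
We define $(\eta_\infty,\phi_\infty)$ by $\eta_\infty+i\om\phi_\infty=e^{-it\om}\psi_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that \eqref{est} holds with the reduced $\ep_0$.
Let $f$ be a real Schwartz function.
The data $(\eta_{(0)},\bp_{(0)})=(\delta f,\bs 0)$ satisfy \eqref{comp}.
We divide the solution by $\delta$ and let $\delta\to0$.
By \eqref{est} and \eqref{VU}, whose proof does not need $b$ to be small,
a subsequence converges weakly to a solution of the linearized problem
\[
\p_t\eta=\mathcal G\phi,\qquad\p_t\phi=-\eta,\qquad(\eta,\phi)|_{t=0}=(f,0).
\]
Here $\mathcal G\phi=\sum_jL_{0j}\varphi_j$, where $\mathscr L\bs\varphi=(\phi,0,\ldots,0)^{\rm T}$ and $H=1-b$.
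The limit satisfies \eqref{est}, with $\ep_0$ computed for $(f,\bs 0)$.

(1) Let $b=0$. Then $\eta=\cos(t\om)f$, and by linearity we may take $f$ complex.
Let $\om''(\rho_0)=0$, and let $T$ be large.
Take for $\hat f$ a nonnegative bump function adapted to the box
$|\xi_1-\rho_0|\leq c_4T^{-1/3}$, $|\xi_2|\leq c_4T^{-1/2}$, with $\|f\|=1$.
Then $\ep_0\ls1$.
On the box, $\om$ differs from $\om(\rho_0)+\om'(\rho_0)(\xi_1-\rho_0)$ by $O(c_4^2/T)$.
For small $c_4$ it follows that $|e^{-it\om}f|\gtrsim T^{-5/12}$ at $x=(\om'(\rho_0)t,0)$ for $T/2\leq t\leq T$.
At these points $e^{it\om}f=O(T^{-1})$, by integration by parts in $\xi_1$.
Thus $\int|\eta|_\infty^2dt\gtrsim T^{1/6}$, which contradicts \eqref{est}.

(2) Choose a radial nonpositive $b\in C_0^\infty$ with $H=1-b=|x|^2$ for $2\leq|x|\leq3$.
Let $f=\chi(|x|)\cos k\theta$, where $\chi\in C_0^\infty(2,3)$ is fixed, $\|f\|=1$, and $k$ is a large integer.
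Then $\ep_0\ls k^m$.
Put $\bs\varphi=f\,\mathsf H^{-1}\bs r$, so that $\bl\cdot\bs\varphi=f$.
The first order part of $L=(L_{ij})$ contains only radial derivatives. By \eqref{alg},
\[
L\bs\varphi=\frac{k^2}{|x|^2}H\mathsf HA_0\bs r\,f+O(1)=\kappa k^2f\,\bl+O(1)\quad\text{in }L^2.
\]
Hence $\mathscr L_i\bs\varphi=O(1)$ in $L^2$ for $i\geq1$,
and the elliptic estimate in $H^2$ gives $\|\mathcal Gf-\kappa k^2f\|\ls1$.

The operator $L$ is symmetric and nonnegative, since its quadratic form is twice the kinetic energy.
So is $\mathcal G$, because $L\bs\varphi=\bl\,\mathcal G\phi$ when $\mathscr L\bs\varphi=(\phi,0,\ldots,0)^{\rm T}$.
Conservation of $\|\eta\|^2+(\mathcal G\phi,\phi)$ gives $\|\eta\|\leq1$.
Therefore $y(t)=(\eta(t),f)$ satisfies $y''+\kappa k^2y=O(1)$, $y(0)=1$, $y'(0)=0$, and so
\[
y(t)=\cos(\sqrt\kappa\,kt)+O(t/k).
\]
Integrating by parts $m$ times in $\theta$, we get $k^m|y|\ls\|\jb x^{-1}\eta\|_m$.
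Thus $\int\|\jb x^{-1}\eta\|_m^2dt\gtrsim k^{2m+1}$, which again contradicts \eqref{est}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CI} M. Colin and T. Iguchi, Solitary wave solutions to the Isobe--Kakinuma model for water waves,
Stud. Appl. Math. 145 (2020), 52--80.
\bibitem{DI1} V. Duch\^ene and T. Iguchi, A Hamiltonian structure of the Isobe--Kakinuma model for water waves,
arXiv:1910.01026.
\bibitem{DI2} V. Duch\^ene and T. Iguchi, A mathematical analysis of the Kakinuma model for interfacial gravity waves.
Part I: Structures and well-posedness, arXiv:2103.12392.
\bibitem{GP} Y. Guo and B. Pausader, Global smooth ion dynamics in the Euler--Poisson system,
Comm. Math. Phys. 303 (2011), 89--125.
\bibitem{GLNW} Z. Guo, S. Lee, K. Nakanishi, and C. Wang, Generalized Strichartz estimates and scattering for
3D Zakharov system, Comm. Math. Phys. 331 (2014), 239--259.
\bibitem{HHK} M. Hadac, S. Herr, and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space,
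Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.
\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru, and T. K. Wong, Long time solutions for a Burgers--Hilbert equation
via a modified energy method, Proc. Amer. Math. Soc. 143 (2015), 3407--3412.
\bibitem{IPT} M. Ifrim, B. Pineau, and D. Tataru, Rough global solutions for 3D gravity waves with nonlocalized data,
arXiv:2611.36584.
\bibitem{Ig} T. Iguchi, A mathematical justification of the Isobe--Kakinuma model for water waves with and without
bottom topography, arXiv:1803.09236.
\bibitem{IP} A. D. Ionescu and B. Pausader, The Euler--Poisson system in 2D: global stability of the constant
equilibrium solution, arXiv:1110.0798.
\bibitem{Is} M. Isobe, Time-dependent mild-slope equations for random waves,
Proc. 24th International Conference on Coastal Engineering, ASCE, 1994, 285--299.
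\bibitem{Ka} T. Kakinuma, A set of fully nonlinear equations for surface and internal gravity waves,
Coastal Engineering V, WIT Press, 2001, 225--234.
\bibitem{KPV} C. E. Kenig, G. Ponce, and L. Vega, Oscillatory integrals and regularity of dispersive equations,
Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{Lu} J. C. Luke, A variational principle for a fluid with a free surface, J. Fluid Mech. 27 (1967), 395--397.
\bibitem{MS} J. Metcalfe and C. D. Sogge, Long-time existence of quasilinear wave equations exterior to star-shaped
obstacles via energy methods, SIAM J. Math. Anal. 38 (2006), 188--209.
\bibitem{MI} Y. Murakami and T. Iguchi, Solvability of the initial value problem to a model system for water waves,
Kodai Math. J. 38 (2015), 470--491.
\bibitem{NI} R. Nemoto and T. Iguchi, Solvability of the initial value problem to the Isobe--Kakinuma model for
water waves, arXiv:1705.08872.
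\bibitem{Ra} M. A. Rammaha, Formation of singularities in compressible fluids in two-space dimensions,
Proc. Amer. Math. Soc. 107 (1989), 705--714.
\bibitem{Sc} T. Schottdorf, Global existence without decay for quadratic Klein--Gordon equations, arXiv:1209.1518.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations,
Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem{Ta} T. Tao, Spherically averaged endpoint Strichartz estimates for the two-dimensional Schr\"odinger equation,
arXiv:math/9811168.
\bibitem{Wa} X. Wang, Global solution for the 3D gravity water waves system above a flat bottom, arXiv:1508.06227.
\bibitem{Zh} F. Zheng, Long-term regularity of 3D gravity water waves, arXiv:1910.01912.
\end{thebibliography}
\end{document}
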